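# Stability of Bounded Solutions of the Toda Lattice under Finite Range Perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long time effect of a perturbation at finitely many sites on an arbitrary bounded solution of the Toda lattice. On a finite-gap background the perturbed solution is known to approach a modulated lattice given by Abelian integrals. We show that this modulation does not depend on a Riemann surface. Near a point $(n,t)$ where the background does not degenerate, the perturbed solution is a Gram–Schmidt transform of the background. The weight is an explicit function of the Krein spectral shift and of one energy $c(n,t)$. This determines the asymptotics when that energy tends to a point of a spectral gap, or to almost any point of the absolutely continuous spectrum of multiplicity two. At all other energies the formula holds up to a correction at that single energy.

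## 1. Introduction

It has been understood since Zabusky and Kruskal [19] that a localized disturbance of a constant solution of a soliton equation leaves behind solitons and decaying radiation. Kamvissis and Teschl [11] discovered that a periodic background responds differently. The radiation displaces it along its isospectral torus by an amount depending on $n/t$. They proved this for the finite-gap Toda lattice in [12], and Krüger and Teschl [13] included solitons. The analysis has since been carried over to other equations [8, 14].

These works use a Riemann–Hilbert problem on a compact Riemann surface, and so they need a finite-gap background. For certain random initial data there is a statistical theory of fluctuations [1]. We know of no published description of the effect of a given perturbation on a general background.

Consider the Toda lattice in Flaschka's variables,

$$\dot b(n,t)=2\big(a(n,t)^2-a(n-1,t)^2\big),\qquad \dot a(n,t)=a(n,t)\big(b(n+1,t)-b(n,t)\big).$$

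The background $(a,b)$ will be any bounded solution with $\inf_n a(n,0)>0$. It may be almost periodic with Cantor spectrum, steplike or random, and it need not be reflectionless. The perturbed solution $(\tilde a,\tilde b)$ has $\tilde a>0$ and differs from the background at finitely many sites at $t=0$.

Our purpose is to extend the modulated lattice of [11] to this setting. Theta functions are replaced by the QR description of the Toda flows [5]. The stationary phase point is replaced by an energy which we call the *cut*. We factorize the perturbation determinant at the cut, as Deift and Zhou [6] factorize the transmission coefficient at a stationary point. The main work is to control the solutions near the cut without knowing the phase.

## 2. Bounded solutions in terms of Weyl solutions

We refer to [18] for the standard facts used here. The Lax pair is

$$H(t)u(n)=a(n,t)u(n+1)+a(n-1,t)u(n-1)+b(n,t)u(n),$$

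$$P(t)u(n)=a(n,t)u(n+1)-a(n-1,t)u(n-1).$$

Write $H=H(0)$, $u\cdot v=\sum_j u(j)v(j)$ and $\eta=|\operatorname{Im}z|$. Let $\ell_{\le m}$ and $\ell_{>m}$ be the subspaces of $\ell^2(\mathbb Z)$ supported on the indicated half lines.

If $\dot U=PU$ and $U(0)=1$, then $U$ is orthogonal and $H(t)=UHU^T$. The operator $\Lambda=Ue^{tH}$ solves $\dot\Lambda=(P+H(t))\Lambda$. Hence $\Lambda^{\pm1}$ are upper triangular with positive diagonal, and

$$\varphi_n:=U^T\delta_n=e^{tH}\Lambda^{-1}\delta_n=e^{-tH}\Lambda^T\delta_n. \tag{2.1}$$

By the Dyson series, $\varphi_n$, $\Lambda^{-1}\delta_n$ and $\Lambda^T\delta_n$ decay faster than any exponential.

Let $\psi_\pm(z)$ be the solutions of $H\psi=z\psi$ that are square summable at $\pm\infty$. With $W$ their Wronskian, $G=(H-z)^{-1}$ has kernel $\psi_-(i)\psi_+(j)/W$ for $i\le j$. The sequences $\psi_\pm(n,t)=\varphi_n\cdot\psi_\pm$ are the Weyl solutions of $H(t)$, with the same Wronskian.

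The kernels $G_\pm(i,j)=G(i,j)-\psi_\mp(i)\psi_\pm(j)/W$ are triangular and polynomial in $z$, and $G_-=G_+^T$. For a finite combination $\varphi$ of the $\varphi_n$ put

$$\mathbf K_\pm=\frac{\varphi\cdot\psi_\pm}{W}\,\psi_\mp,\qquad \mathbf A_\pm=G_\pm\varphi=G\varphi-\mathbf K_\pm .$$

The components of $\mathbf A_\pm$ are entire. We denote the components at site $0$ by $K_\pm$ and $A_\pm$. For $\varphi=\varphi_n$,

$$K_+K_-=g_t\,g_0, \tag{2.2}$$

where $g_t$ is the $(n,n)$ entry of $(H(t)-z)^{-1}$ and $g_0=G(0,0)$. Both are Herglotz functions, with $|g|\le1/\eta$ and $1/|g|\le|z|+\|H\|+2\|H\|^2/\eta$.

From (2.1) we obtain

$$\varphi_n\cdot\psi_\pm=e^{\mp tz}\psi_\pm(n)\big(C_\pm+O(1/z)\big),\qquad C_\pm>0,\quad z\to\infty. \tag{2.3}$$

Since $\|\Lambda^{\pm1}\|\le e^{t\|H\|}$, and solutions grow by at most a factor $C(1+|z|)$ per site, (2.1) also gives

$$\log|K_\pm|\le\mp t\operatorname{Re}z+C(1+t+|n|)\log(2+|z|),\qquad \eta\ge1. \tag{2.4}$$

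Finally, the Herglotz functions $\mu_\pm=\mp a(0)\psi_\pm(1)/\psi_\pm(0)$ define the transmission coefficient $T\ge0$ by

$$T(x)^2=\frac{4\operatorname{Im}\mu_+\operatorname{Im}\mu_-}{|\mu_++\mu_-|^2}(x+i0).$$

The set $\{T>0\}$ is the absolutely continuous spectrum of multiplicity two, and $H$ is reflectionless where $T=1$. Remling [16] showed that $T$ is invariant under shifts and under the Toda flow. He also showed that every pointwise limit $J$ of shifts of the $H(t)$ has $T_J\ge T$ almost everywhere. As $T^2\le4\operatorname{Im}\mu_+\operatorname{Im}g_0$, the Cauchy–Schwarz inequality and the invariance of $T$ give

$$2\pi\,a(n,t)\ge\int T\,dx\qquad\text{for all } n,t. \tag{2.5}$$

## 3. The main result

A tilde marks objects belonging to the perturbed solution. Let $V=\tilde H-H$ be supported in $[-M,M]^2$, and normalize $\tilde\psi_\pm=\psi_\pm$ near $\pm\infty$. Then

$$D(z):=\frac{\tilde W}{W}=\gamma\det(1+VG)=\gamma\exp\int\frac{\xi(y)\,dy}{y-z},\qquad \gamma=\prod_j\frac{a(j,0)}{\tilde a(j,0)}.$$

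Here $\xi$ is Krein's spectral shift function. It has compact support, satisfies $|\xi|\le\operatorname{rank}V$, and is a constant integer in each common gap of $H$ and $\tilde H$. For real $c$ define

$$f_c(x)=\begin{cases}\displaystyle\exp\int_{-\infty}^c\frac{\xi(y)\,dy}{x-y},&x>c,\\[2mm]\displaystyle\gamma\exp\int_c^{\infty}\frac{\xi(y)\,dy}{y-x},&x<c.\end{cases}$$

For $q>\operatorname{rank}V$ the functions $(x-c)^qf_c(x)^{\pm1}$ are continuous and vanish only at $c$.

By Gronwall's inequality the two solutions differ by $o(1)$ in the region $|n|\ge C_0t$, if $C_0$ is large. We fix such a $C_0$.

**Theorem 3.1.** *There are real numbers $c(n,t)$, depending only on the background, and an integer $q\ge1$ with the following property.*

*Let $t_j\to\infty$, $|n_j|\le C_0t_j$ and $c(n_j,t_j)\to c$. Suppose that $H(t_j)$ and $\tilde H(t_j)$, shifted by $n_j$, converge entrywise to $J$ and $\tilde J$, and that no off-diagonal entry of $J$ vanishes. Put*

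$$\mathcal V_m=\overline{(J-c)^qf_c(J)\,\ell_{\le m-q}}\,.$$

*(i) There is a unitary map $Z:\ker(J-c)^\perp\to\ker(\tilde J-c)^\perp$ with $\tilde JZ=ZJ$ and*

$$(\tilde J-c)^{2q}\ell_{\le m-2q}\subset Z\mathcal V_m\subset\ell_{\le m}\qquad\text{for all }m. \tag{3.1}$$

*(ii) Suppose that the background satisfies*

$$\int\frac{T(x)}{|x-c|}\,dx=\infty. \tag{3.2}$$

*Then each $\mathcal V_m\ominus\mathcal V_{m-1}$ is spanned by a real unit vector $e_m$, these vectors form an orthonormal basis, and*

$$\tilde a(n_j+m,t_j)\to|e_m\cdot Je_{m+1}|,\qquad \tilde b(n_j+m,t_j)\to e_m\cdot Je_m. \tag{3.3}$$

*(iii) If $c\notin\sigma(H)\cup\sigma(\tilde H)$, the conclusion of (ii) holds with $q$ replaced by $\xi(c)$.*

The right-hand sides of (3.3) define the *modulated lattice*.

The convergence hypotheses always hold along a subsequence. By (2.5), the condition on $J$ is automatic unless $T=0$ almost everywhere. If $\tilde J$ has no vanishing off-diagonal entry, each factor $\tilde J-c$ in (3.1) costs at most one dimension. Then $Z\mathcal V_m$ has codimension at most $2q$ in $\ell_{\le m}$, whatever the value of $c$. Some such freedom is necessary, because a soliton of energy $c$ may be passing.

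By Lebesgue's differentiation theorem, (3.2) holds at almost every point of $\{T>0\}$. Suppose in particular that $H$ is reflectionless on its spectrum $E$, and that $E$ has positive upper density at each of its points. Then (3.2) holds on all of $E$, band edges included. In this case (3.3) applies for every $c$ except the eigenvalues of $\tilde H$ outside $E$. No homogeneity or Widom condition is needed.

The following comparison with [11, 13] is not used in the proof. For a finite-gap background, Lemma 5.1 below identifies $c$ with the point where the real part of the Baker–Akhiezer phase changes sign. Inside a band this is the stationary phase point. Put

$$\Phi_c(z)=\exp\int_{-\infty}^c\frac{\xi(y)\,dy}{y-z}.$$

Since $|D|^{-2}=1-|R|^2$ on $E$, where $R$ is the reflection coefficient, we have on $E$

$$\log f_c=-\log|\Phi_c|-\tfrac12\,1_{\{x<c\}}\log(1-|R|^2).$$

In the Hardy space model of the torus [17], the transformation (3.3) shifts the phase by the character of the outer function with modulus $f_c$. The second term gives the Abelian integral of $\log(1-|R|^2)$ over $E\cap(-\infty,c)$ found in [11]. For $c\in E$, the function $\Phi_c$ is single valued off $E$ and outer apart from its zeros. The first term therefore gives the shifts of [13], one for each eigenvalue below $c$.

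## 4. The cut

This section concerns a single solution, and $\varphi=\varphi_n$. We use three classical results.

* **Domar's lemma** [7]. A subharmonic function on $|\zeta|<2R$ that is at most $|\operatorname{Im}\zeta|^{-p}$ is bounded above on $|\zeta|\le R$ by a constant depending only on $p$ and $R$.
* **Ahlfors' five islands theorem** [2]. Fix five discs with disjoint closures. The meromorphic functions on the unit disc that map no subdomain conformally onto any of them form a normal family.
* **The Morse lemma** [3]. A quasi-geodesic ray in the hyperbolic plane lies within bounded Hausdorff distance of the geodesic ray with the same ends. The bound depends only on the quasi-geodesic constants.

**Lemma 4.1.** *There are absolute constants $\kappa\in(0,1]$ and $C$ such that, for every $n$ and every $t>0$, some real $c=c(n,t)$ satisfies*

$$|A_\pm(z)|\le\frac{C}{|z-c|}\quad\text{on}\quad S_\pm(c)=\{\eta\le\pm\kappa(\operatorname{Re}z-c)\}. \tag{4.1}$$

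*Moreover, $\mathcal M_\pm(r)=\max_{|z-c|\le r}\log^+|A_\pm|$ satisfies*

$$\mathcal M_\pm(4r)\le C'\big(\mathcal M_\pm(r)+\log(e+1/r)\big), \tag{4.2}$$

*where $C'$ depends only on $\|H\|$ and on an upper bound for $|c|+r$.*

We call any such $c$ a cut. These are the numbers in Theorem 3.1.

*Proof.* **Step 1: reduction to finite chains.** Restrict $H$ to $|j|\le L$ and let it evolve by the open Toda lattice. Take for $\psi_\pm$ the solutions vanishing at $\pm(L+1)$, evolved by $\dot\psi=P\psi$. Then $\psi_\pm(n,t)$ is $e^{\mp tz}$ times a real polynomial with simple real zeros. Define

$$K_\pm=\psi_\pm(n,t)\psi_\mp(0,0)/W,\qquad A_\pm=(G\varphi_n)(0)-K_\pm.$$

Equation (2.2) still holds. The functions $A_\pm$ are entire, because the residues at the eigenvalues cancel.

As $L\to\infty$, the truncated flows converge entrywise to the full one, by compactness and uniqueness. Hence $A_\pm$ converge off $\mathbb R$. They are locally $O(\eta^{-2})$ uniformly in $L$, so by Domar's lemma they converge locally uniformly on $\mathbb C$. If the cuts of the finite chains were unbounded, (4.1) would make one of the limits $A_\pm$ vanish identically, contrary to (2.3). So it suffices to treat finite chains.

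**Step 2: the argument principle.** On the upper half plane put

$$w=u+i\theta=\log(K_-/K_+).$$

The function $e^{w}$ is $e^{2tz}$ times a rational function with real zeros and poles of order at most two. For real $x$, let $\theta(x)$ be any cluster value of $\theta$. Two such values differ by at most $2\pi$.

We claim that there is an absolute constant $C_1\ge1$ such that, if real points $x\le x'$ are joined by a simple piecewise analytic arc in the upper half plane, then

$$\begin{aligned}u\ge0\text{ on the arc}&\ \Longrightarrow\ \theta(x')\le\theta(x)+C_1,\\ u\le0\text{ on the arc}&\ \Longrightarrow\ \theta(x)\le\theta(x')+C_1.\end{aligned} \tag{4.3}$$

Let $x<x'$ and $u\ge0$. The function $s=K_--K_+=K_-(1-e^{-w})$ is real and entire. Traverse the arc from $x'$ to $x$, bypassing its endpoints and the zeros of $s$ on small clockwise circular arcs. Together with its mirror image this path forms a positively oriented Jordan curve. So the increment of $\arg s$ along the path is nonnegative.

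On each small arc, $\arg(1-e^{-w})$ decreases or changes by $o(1)$. Elsewhere $\operatorname{Re}(1-e^{-w})\ge0$. Its total increment is therefore at most $\pi+o(1)$, and that of $\arg K_-$ is at least $-\pi-o(1)$. By (2.2), $2\arg K_--\theta$ ranges over an interval of length $2\pi$. This proves the first line of (4.3). The second follows in the same way from $s=-K_+(1-e^w)$.

**Step 3: the nodal set.** The set $\mathcal N=\{u=0\}$ is a finite graph, and it has no cycles by the maximum principle. Since $w'=2t+O(1/z)$, it has exactly one unbounded edge. Along that edge $\theta\to+\infty$, and $u>0$ to its right. The function $\theta$ is strictly monotone on each edge, and each vertex has at least two ascending and two descending edges.

Descend from infinity along a path $\Gamma_0\subset\mathcal N$ to a real point $x_0$. Add an imaginary constant to $w$ so that $\theta(x_0)=0$, and put $h=2C_1$. We prove two facts.

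*(a) A nodal arc on which $\theta$ increases by more than $C_1$ lies in $\{\theta\ge-C_1\}$.*

Prolong the arc in both directions. By (4.3) the two ends cannot both be real, so the upper end is at infinity and the path meets $\Gamma_0$. The lower end is then joined to $x_0$ in $\mathcal N$, and (4.3) applies again.

*(b) The function $w$ has an analytic inverse on $\{\operatorname{Im}w>h\}$ which maps the imaginary axis into $\Gamma_0$.*

The curve $\Gamma_0\cap\{\theta>h\}$ contains no vertex. Otherwise a second ascending path would end at a real point with $\theta>h$, joined to $x_0$ in $\mathcal N$.

Let $\Omega$ be the component of $\{\theta>h\}$ containing this curve. Suppose that $\Omega$ has a real boundary point or contains a nodal point off $\Gamma_0$. Travel from $\Gamma_0$ inside $\Omega$ until the first such point is reached, and keep the part after the last visit to $\Gamma_0$. If the endpoint is not real, continue along an ascending nodal path, which must end on $\mathbb R$.

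This gives an arc from $\Gamma_0$ to a real point $x$ with $\theta(x)\ge h$. The arc does not meet $\Gamma_0$ again, and $u$ has one sign on it. If $u\ge0$, it lies to the right of $\Gamma_0$, so $x\ge x_0$. If $u\le0$, then $x\le x_0$. In both cases (4.3) gives $\theta(x)\le C_1$, a contradiction.

Thus $w:\Omega\to\{\operatorname{Im}w>h\}$ is proper and covers the imaginary axis once. It is therefore conformal.

**Step 4: a gradient bound.** Fix $z$ and consider $w(z+\eta\zeta)/(C_1+|w(z)|)$ on $|\zeta|<1$. By (a), this function maps no subdomain conformally onto any of the unit discs centered at $-3i,-6i,\dots,-15i$. Its value at $0$ has modulus at most one. The five islands theorem gives

$$\eta\,|w'(z)|\le C(1+|w(z)|). \tag{4.4}$$

In other words, $\log(1+|w|)$ is Lipschitz in the hyperbolic metric, with an absolute constant.

**Step 5: conclusion.** Put $\Gamma(y)=w^{-1}(i(h+e^y))$ for $y\ge0$, and write $\Gamma(0)=c+i\eta_0$. By the Schwarz–Pick lemma, the hyperbolic distance between $\Gamma(y)$ and $\Gamma(y')$ is at most $|y-y'|$. By (4.4) it is at least $|y-y'|/C-C$. The Morse lemma shows that $\Gamma$ is within bounded distance of the vertical ray from $c+i\eta_0$. In particular $|z-c|\le C_2\eta$ on $\Gamma$, with $C_2\ge1$ absolute.

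Let $\omega(r)=1+|w(c+ir)|$. By (4.4), $|u|\le C_R\,\omega(r)(r/\eta)^C$ for $|z-c|\le2Rr$. By (2.2), $|A_\pm|\le2\eta^{-1}e^{|u|/2}$. Domar's lemma gives

$$\log^+(r|A_\pm(z)|)\le C_R\,\omega(r)\qquad\text{for }|z-c|\le Rr. \tag{4.5}$$

As $\omega(\eta_0)=h+2$, we have $|A_\pm|\le C/\eta_0$ on the disc $|z-c|\le\eta_0$.

Remove this disc, $\Gamma$ and the mirror image of $\Gamma$ from the plane, and consider the component containing the large positive numbers. On $\Gamma$ we have $|K_+|=|K_-|\le1/\eta$. So $|(z-c)A_+|\le C$ on the boundary of the component. Near infinity in the component $u\ge0$, so $A_+=O(1/z)$ by (2.2). The maximum principle gives (4.1) for $A_+$ with $\kappa=1/(2C_2)$. The case of $A_-$ is symmetric.

It remains to prove (4.2). Let $C_3$ be a large absolute constant. For $r\le C_3\eta_0$, apply (4.5) at radius $\eta_0$.

For larger $r$, choose $y$ with $\Gamma(y)$ at bounded distance from $c+ir/C_3$. By (4.4), $e^y$ is comparable to $\omega(r/C_3)$. The points $z_\pm=w^{-1}(\mp e^y+i(h+e^y))$ are at bounded distance from $\Gamma(y)$. Hence $|z_\pm-c|\le r$, and $\operatorname{Im}z_\pm$ is comparable to $r$. At $z_\pm$ we have $|K_\pm|^2=\exp(e^y)|g_tg_0|$, so

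$$e^y\le2\mathcal M_\pm(r)+C'\log(e+1/r).$$

Now apply (4.5) at radius $r/C_3$. ∎

## 5. Comparison of the two lattices

From now on $t$ is large and the lattice indices are at most $(C_0+1)t$ in modulus. We write $K_\pm[m]$ when $\varphi=\varphi_m$ has to be indicated.

**Lemma 5.1.** *The cuts are bounded. If $t_j\to\infty$ and $c(n_j,t_j)\to c$, then $K_\pm[n_j]\to0$ locally uniformly at the nonreal interior points of $S_\pm(c)$. Under the hypotheses of Theorem 3.1, $c(n_j+m,t_j)\to c$ for every fixed $m$.*

*Proof.* By (2.4), $|K_\pm|\le e^{-t}$ when $1<\eta<2$ and $\pm\operatorname{Re}z$ exceeds a fixed constant. By (2.2), $K_\mp$ is large at these points, so by (4.1) they lie outside $S_\mp(c(n,t))$. This bounds the cuts. The convergence follows from (4.1), Montel's theorem and the identity theorem.

Suppose that two indices $m_1,m_2$ give limits $c_1<c_2$ along a subsequence. Then $K_+[n_j+m_1]K_-[n_j+m_2]\to0$ at the nonreal interior points of $S_+(c_1)\cap S_-(c_2)$. But this product converges to $g_0\psi_+^J(m_1)\psi_-^J(m_2)/W^J$, which is nonzero. ∎

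Fix an interval $I$, of length at least one, containing the spectra and the cuts of both lattices. Put $\varrho(z)=\min(1,\operatorname{dist}(z,I))$. We write $X\preceq Y$ if

$$|X|\le C\varrho(z)^{-p}|Y|\qquad\text{for }0<\operatorname{dist}(z,I)\le10|I|,$$

with $C$ and $p$ independent of $z$, $t$ and the indices. We write $X\approx Y$ if this holds in both directions.

The elementary bounds on Weyl functions and on $\xi$ show that each of

$$g_t,\quad g_0,\quad D,\quad \Phi_\sigma,\quad \psi_\pm(j)/\psi_\pm(0)\ \ (|j|\le M+1),\quad \tilde\psi_+(0)/\psi_+(0)$$

is $\approx1$, for every real $\sigma$. Consequently, for a unit vector $\varphi$ and $|j|\le M$,

$$\mathbf K_\pm(j)\approx K_\pm,\qquad \mathbf A_\pm(j)\preceq1+|A_\pm|\approx1+|K_\pm|.$$

For $\varphi=\varphi_m$, Lemma 4.1 gives $K_\pm\preceq1$ on $S_\pm(c(m,t))$. The same statements hold for the perturbed lattice.

Let $\varphi=\varphi_m$, and let $\tilde\varphi$ be a unit vector that is a finite combination of the $\tilde\varphi_l$ with $l\ge k$. The norm of $\tilde\psi_+(\cdot,t)$ on $[k,\infty)$ is $\preceq\tilde\psi_+(k,t)$, so

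$$\tilde K_+\preceq\tilde K_+[k]. \tag{5.1}$$

Define

$$N=(\tilde\varphi\cdot\tilde\psi_+)(\varphi\cdot\psi_-)/W.$$

Then $N\approx\tilde K_+K_-$. The exponentials in (2.3) cancel, so $N=O(z^{m-k-1})$ at infinity.

**Lemma 5.2.** *Modulo entire functions,*

$$N\equiv\tilde\varphi\cdot G\varphi-E_+,\qquad N/D\equiv\tilde\varphi\cdot G\varphi-E_-,$$

*where $E_+=\tilde{\mathbf A}_+\cdot V\mathbf K_+$ and $E_-=\tilde G\tilde\varphi\cdot V\mathbf K_-$.*

*Proof.* Variation of constants gives $\tilde\psi_+=(1-\tilde G_-V)\psi_+$. Thus $N=(\tilde\varphi-V\tilde{\mathbf A}_+)\cdot\mathbf K_-$. The first formula follows from $\mathbf K_-\equiv G\varphi\equiv\mathbf K_+$.

Similarly $\psi_-=(1+G_+V)\tilde\psi_-$, so

$$N/D=(\varphi+V\mathbf A_-)\cdot\tilde{\mathbf K}_+\equiv(\varphi+VG\varphi-V\mathbf K_-)\cdot\tilde G\tilde\varphi.$$

Now use $\tilde G(1+VG)=G$. ∎

For $\sigma\in I$ and $0<\varepsilon\le\kappa/2$, let $\partial_\pm$ be the positively oriented boundary of the triangle

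$$\eta\le\pm\varepsilon(\operatorname{Re}z-\sigma)\le3\varepsilon|I|.$$

On $\partial_\pm$ we have $|z-\sigma|\le C_\varepsilon\varrho(z)$. Put

$$F_+=(z-\sigma)^q/\Phi_\sigma,\qquad F_-=DF_+.$$

The function $F_\pm$ extends analytically inside $\partial_\pm$, where it is $O(|z-\sigma|^{q-\operatorname{rank}V})$. On the real axis there it equals $(x-\sigma)^qf_\sigma(x)$.

Let $q$ be large and $k>m+q$. Then $F_+N=F_-N/D$ is analytic outside the triangles, tends to zero at $\sigma$, and is $O(z^{-2})$ at infinity. Cauchy's theorem and Lemma 5.2 give

$$\sum_\pm\oint_{\partial_\pm}F_\pm\,(\tilde\varphi\cdot G\varphi-E_\pm)\,dz=0 \tag{5.2}$$

and, for nonreal $z_0$ outside the triangles,

$$2\pi i\,F_+(z_0)N(z_0)=\sum_\pm\oint_{\partial_\pm}F_\pm\,(\tilde\varphi\cdot G\varphi-E_\pm)\,\frac{dz}{z_0-z}. \tag{5.3}$$

The term $E_+$ is controlled to the right of both cuts, but $E_-$ only to the left of the background cut. The next lemma closes this gap.

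**Lemma 5.3.** *There is an integer $q_0$ such that $\tilde K_+[m+q_0]\preceq1$ on the sector $\eta\le\frac\kappa2(\operatorname{Re}z-c(m,t))$.*

*Proof.* Let $k=m+q_0$, $\tilde\varphi=\tilde\varphi_k$, $c=c(m,t)$ and $\tilde c=\tilde c(k,t)$. If $\tilde c\le c$, the claim follows from (4.1). So let $d=\tilde c-c>0$.

The points of the sector with $\operatorname{Re}z-c\ge2d$ lie in $S_+(\tilde c)$. The others satisfy $|z-\tilde c|\le2d$ and $\varrho(z)\le3d$. By (4.2) it suffices to prove

$$X:=\tilde{\mathcal M}_+(d)+\mathcal M_-(d)\le C\log(e+1/d).$$

Suppose that $X/\log(e+1/d)\to\infty$ along a sequence. Write $z=c+d\zeta$ with $|\zeta-\frac12|<3$. By (4.2) the nonnegative subharmonic functions $X^{-1}\log^+|\tilde A_+|$ and $X^{-1}\log^+|A_-|$ are uniformly bounded. Along a subsequence they converge in $L^1_{\rm loc}$ to subharmonic functions $\alpha$ and $\beta$.

By Hartogs' lemma [9, Theorem 3.2.13], the upper limit of the maxima over a compact set is at most the maximum of the limit. Hence $\alpha$ and $\beta$ are not both identically zero. By (4.1), $\alpha=0$ inside $S_+(1)$ and $\beta=0$ inside $S_-(0)$. A sector is not thin at its vertex, so $\alpha(1)=\beta(0)=0$.

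On the upper half of the disc, the harmonic functions $X^{-1}\log|\tilde K_+|$ and $X^{-1}\log|K_-|$ are locally bounded above. By (2.2) they are at least $-o(1)$ in $S_-(1)$ and $S_+(0)$ respectively. By Harnack's theorem we may assume that they converge to harmonic functions $\tilde v$ and $v$. Then $\alpha=\tilde v^+$ and $\beta=v^+$. Let $\Delta$ be the interior of $S_+(0)\cap S_-(1)$. On its upper half,

$$\alpha+\beta=\tilde v+v=\lim X^{-1}\log|N|. \tag{5.4}$$

Put

$$\lambda=\max\Big(\max_{[0,1/2]}\beta,\ \max_{[1/2,1]}\alpha\Big),$$

and fix $\lambda'>\lambda$. We use (5.3) with $\sigma=c+d/2$.

The part of $\partial_-$ with $|\operatorname{Re}z-\sigma|\ge d$ lies in $S_-(c)$. In the variable $\zeta$, the rest is within $\varepsilon$ of $[-\frac12,\frac12]$. For small $\varepsilon$, upper semicontinuity and Hartogs' lemma therefore give $E_-\preceq e^{\lambda'X}$ on $\partial_-$, far enough along the sequence. In the same way $E_+\preceq e^{\lambda'X}$ on $\partial_+$, where we also use $\partial_+\subset S_+(c)$.

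The powers of $\varrho$ in these bounds do not depend on $q_0$ or $\varepsilon$. We choose $q_0$ so that $F_\pm$, with $q=q_0-1$, absorbs them. For a fixed nonreal $\zeta\in\Delta$ and small $\varepsilon$, (5.3) then yields $|N|\le Cd^{-p}e^{\lambda'X}$. By (5.4), $\alpha+\beta\le\lambda$ on $\Delta\setminus\mathbb R$. By subharmonicity this holds on all of $\Delta$.

If $\lambda=0$, then $v$ and $\tilde v$ vanish on an open set. So $\alpha=\beta=0$ identically, which was excluded. If $\lambda>0$, then one of the two functions, say $\beta$, takes the value $\lambda$ at a point of $(0,1)\subset\Delta$. By the maximum principle $\beta=\lambda$ on $\Delta$, and hence $v\equiv\lambda$. This contradicts $\beta=0$ in $S_-(0)$. ∎

**Lemma 5.4.** *The following holds for all sufficiently large $q$. Let $t_j\to\infty$ and $c(n_j,t_j)\to c$, and put $F(x)=(x-c)^qf_c(x)$. Then*

$$\sum_{l>n_j+q}|\tilde\varphi_l\cdot F(H)\varphi_{n_j}|^2\to0,\qquad \|VF(H)\varphi_{n_j}\|\to0 .$$

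*Proof.* Use (5.2) with $m=n_j$, $k=m+q+1$, $\sigma=c(n_j,t_j)$ and $\varepsilon=\kappa/2$. By the spectral theorem, the terms containing $G$ add up to

$$-2\pi i\,\tilde\varphi\cdot(H-\sigma)^qf_\sigma(H)\varphi.$$

Moreover $(x-\sigma)^qf_\sigma\to F$ uniformly on $I$.

By Lemma 5.3 and (5.1), $E_\pm\preceq K_\pm\preceq1$ on $\partial_\pm$, uniformly in $\tilde\varphi$. For large $q$ the factor $F_\pm$ absorbs the powers of $\varrho$. By Lemma 5.1 and dominated convergence, the integrals of $F_\pm E_\pm$ tend to zero uniformly in $\tilde\varphi$. This proves the first claim.

For the second, represent $(H-\sigma)^qf_\sigma(H)\varphi$ by the same contour integrals and replace $G\varphi$ by $\mathbf K_\pm$ on $\partial_\pm$. The components with $|j|\le M$ tend to zero for the same reason. ∎

## 6. Proof of the main result

We use two symmetries. The reflection $(a(j),b(j))\mapsto(a(-j-1),-b(-j))$ preserves the Toda equations. It exchanges the two half lines and reverses the energy axis. Undoing the reversal, it replaces $f_c$ by $\gamma/f_c$. The second symmetry exchanges the two lattices and replaces $f_c$ by $1/f_c$. We take $q$ large enough for all versions of Lemma 5.4.

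To use the exchange we need $\tilde c(n_j+k,t_j)\to c$ for each fixed $k$. Suppose a subsequence has a limit larger than $c$. Then Lemmas 5.1 and 5.3 give nonreal points where $\tilde K_-\to0$ while $\tilde K_+$ stays bounded. This contradicts (2.2). A smaller limit is excluded by reflection.

*Proof of (i).* Let $J_j$ and $\tilde J_j$ be the shifted operators. They converge strongly to $J$ and $\tilde J$. Let $Z_j$ be the orthogonal matrix with entries $\tilde\varphi_{n_j+k}\cdot\varphi_{n_j+m}$, and let $Z$ be a weak limit along a subsequence. Put $F^\flat=(x-c)^q/f_c$. Lemmas 5.1 and 5.4, with their reflections, give

$$\|1_{>m+q}Z_jF(J)\delta_m\|\to0,\qquad \|1_{<m-q}Z_jF^\flat(J)\delta_m\|\to0. \tag{6.1}$$

The vectors $F(J)\delta_m$ span a dense subspace of $\mathcal H=\ker(J-c)^\perp$, and so do the vectors $F^\flat(J)\delta_m$. By (6.1), for $\chi\in\mathcal H$ no mass of $Z_j\chi$ escapes to $+\infty$ or to $-\infty$. Hence $Z_j\chi\to Z\chi$ in norm, and $Z$ is isometric on $\mathcal H$. Also

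$$\|(\tilde J_jZ_j-Z_jJ_j)F(J_j)\delta_m\|=\|VF(H)\varphi_{n_j+m}\|\to0,$$

so $\tilde JZ=ZJ$ on $\mathcal H$. It follows that $Z$ maps $\mathcal H$ into $\tilde{\mathcal H}=\ker(\tilde J-c)^\perp$. By the exchange symmetry, $Z^T$ maps $\tilde{\mathcal H}$ isometrically into $\mathcal H$. Thus $Z:\mathcal H\to\tilde{\mathcal H}$ is unitary.

The right inclusion in (3.1) follows from (6.1). Its exchanged form is

$$Z^TF^\flat(\tilde J)\ell_{\le m-2q}\subset\ell_{\le m-q}.$$

Applying $ZF(J)$ gives the left inclusion. ∎

*Proof of (ii).* Finite rank perturbations preserve the absolutely continuous spectrum with its multiplicity. So (2.5), applied to $\tilde H$, shows that $\tilde J$ has no vanishing off-diagonal entry.

We first show that $T_{\tilde J}=T_J$. The Davies–Simon projections [4]

$$Q_l^\pm=\operatorname*{s-lim}_{\tau\to\pm\infty}e^{i\tau J}1_{\le m}e^{-i\tau J}P_{ac},\qquad Q_r^\pm=P_{ac}-Q_l^\pm$$

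are independent of $m$ and commute with $J$. The formula for the scattering matrix in [10] gives

$$\|Q_r^+1_B(J)Q_l^-\|=\operatorname*{ess\,sup}_BT_J$$

for every Borel set $B$.

By (6.1) and the intertwining relation, $ZF(J)$ maps the range of $Q_l^\pm$ into that of $\tilde Q_l^\pm$. Likewise $ZF^\flat(J)$ maps the range of $Q_r^\pm$ into that of $\tilde Q_r^\pm$. The operators $F(J)$ and $F^\flat(J)$ have dense range in these reducing subspaces. Hence $Z$ carries the four projections of $J$ to those of $\tilde J$. Therefore $T_{\tilde J}=T_J\ge T$, and both limits satisfy (3.2).

Next we show that (3.2) excludes a nonzero solution $y$ of $\tilde Jy=cy$ that is square summable at $-\infty$. The criterion for point masses used here is that of [15]. Suppose such a $y$ exists. After a shift we may assume $y(0)\ne0$. Let $\mu_\pm$ and $\tilde a(0)$ belong to $\tilde J$, and put $s=\tilde a(0)y(1)/y(0)$.

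The function $1/(s-\mu_-)$ is the Green function of a half line operator with eigenvalue $c$. So the Herglotz function

$$\Theta=\frac{1}{s-\mu_-}-\frac{1}{s+\mu_+}$$

has a point mass at $c$. Replacing $\mu_\pm$ by these two summands leaves the transmission coefficient unchanged, so $T_{\tilde J}\le\sin\arg\Theta$. The exponential representation of $\Theta$ gives, as $\epsilon\downarrow0$,

$$\log\big(\epsilon|\Theta(c+i\epsilon)|\big)=O(1)-\int_{c-1}^{c+1}\Big|\frac{\arg\Theta(x)}{\pi}-1_{\{x>c\}}\Big|\frac{|x-c|\,dx}{(x-c)^2+\epsilon^2}.$$

The left side is bounded below. By monotone convergence $\sin\arg\Theta/|x-c|$ is integrable near $c$, contrary to (3.2).

The same argument applies to $J$. So neither operator has the eigenvalue $c$, and $Z$ is unitary on $\ell^2(\mathbb Z)$. A vector in $\ell_{\le m}$ orthogonal to $(\tilde J-c)\ell_{\le m-1}$ would extend to a solution of the excluded kind. Hence $(\tilde J-c)\ell_{\le m-1}$ is dense in $\ell_{\le m}$ for every $m$. Iterating this in (3.1) gives $Z\mathcal V_m=\ell_{\le m}$. Thus $e_m=\pm Z^{-1}\delta_m$, which proves (3.3). ∎

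*Proof of (iii).* Let $\nu=\xi(c)$. Define $F_\pm$ with $\sigma=c$ and $q=\nu$. They are then analytic and nonzero near $c$. Cut off the tips of the two triangles by vertical segments inside the gap. Identity (5.2) holds on the new contours for $k>m+\nu$.

All cuts tend to $c$, so (4.1) and (5.1) bound $E_\pm$ on these contours. Near the points where the contours cross the gap, we apply Domar's lemma to the entire functions $\mathbf A_\pm(j)$ and $\tilde{\mathbf A}_+(j)$, and use that the resolvents are bounded there. As in Lemma 5.4, the error integrals tend to zero.

With $F=(x-c)^\nu f_c$ and the operator $Z$ of (i), we obtain $ZF(J)\ell_{\le m-\nu}\subset\ell_{\le m}$. Exchanging the lattices gives $Z^{-1}F(\tilde J)^{-1}\ell_{\le m}\subset\ell_{\le m-\nu}$. The first inclusion is therefore an equality, and (3.3) follows as before. ∎

## 7. Conclusion

The modulation discovered in [11] occurs on general bounded backgrounds. The background selects one energy $c(n,t)$. The perturbation enters through the constant $\gamma$ and through the spectral shift function, which acts on each energy from the opposite side of the cut. In the finite-gap case the phase shifts due to radiation and to solitons are the two parts of this one formula.

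The theorem has three limitations. The perturbation has finite support, whereas [12, 13] allow decaying tails on finite-gap backgrounds. No rate of convergence is obtained. At energies covered by neither (ii) nor (iii), which include the whole spectrum of a background with Anderson localization, we obtain (3.1) but do not determine the remaining correction at $c$.
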